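\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\renewcommand{\proofname}{\textup{\textsc{Proof}}}
\newcommand{\SJ}{\mathfrak{S}}
\newcommand{\Dr}{\operatorname{Dr}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}

\title{Groups in which Wielandt's Join Theorem Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SJ$ be the class of groups in which the join of two subnormal subgroups is always subnormal. Wielandt proved that all finite groups are in $\SJ$, while Zassenhaus and P.~Hall found infinite groups that are not, and many sufficient conditions for membership of $\SJ$ have been given since. The aim of this paper is to give a necessary and sufficient one, valid for arbitrary groups. We prove that $G\in\SJ$ if and only if, for all subnormal subgroups $H$ and $K$ of $G$, every quotient of $\langle H,K\rangle$ in which $H$ and $K$ become nilpotent is nilpotent. It is even enough to bound the class of the finite $p$-quotients in which $H$ and $K$ become abelian (Theorem \ref{main}). We also prove that the classical counterexamples are universal: every group outside $\SJ$ has a section outside $\SJ$ which is a direct product of finite $p$-groups $V\rtimes\langle H,K\rangle$, with $V,H,K$ abelian and $\langle H,K\rangle$ of class at most two (Theorem \ref{universal}). It follows that $\SJ$ is closed under finite direct products, and that a variety lies in $\SJ$ as soon as its locally finite groups of derived length three do. Finally, for every partition $\sigma$ of the primes, we characterize the locally finite groups in which the join of two $\sigma$-subnormal subgroups is always $\sigma$-subnormal (Theorem \ref{sigma}).
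\end{abstract}

\noindent{\it Mathematics Subject Classification} (2020): 20E15, 20F19, 20F50

\noindent{\it Keywords}: subnormal subgroup; subnormal join property; nilpotent group; $\sigma$-subnormal subgroup

\section{Introduction}

In a finite group, two subnormal subgroups always generate a subnormal subgroup. This is Wielandt's join theorem \cite{Wie}. Examples due to Zassenhaus and to P.~Hall show that it fails for infinite groups, and the problem of deciding when it survives has been central to the subject ever since; see the monograph \cite{LS} and \cite[Section 13.1]{Rob96}. The problem has two natural forms. In the first, one fixes two groups $H$ and $K$ and asks whether their join is subnormal in every group containing them as subnormal subgroups. This was settled by Williams \cite{Wil} in terms of $H/H'\otimes K/K'$. In the second, one fixes the ambient group $G$ and asks whether it belongs to the class $\SJ$ of groups in which the join of any two subnormal subgroups is subnormal. Robinson \cite{Rob65} introduced this class and showed, among other things, that it contains all groups with nilpotent derived subgroup. Smith \cite{Smi1} proved a number of extension theorems for $\SJ$ and reduced the problem to soluble groups. The lower central series of a join was studied by Lennox, Segal and Stonehewer \cite{LSS} under a finite rank hypothesis, and by Smith \cite{Smi2} for some groups in $\SJ$. As far as we know, no structural condition equivalent to membership of $\SJ$ has been found, even for soluble groups.

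\medskip

The same problem arises for the $\sigma$-subnormal subgroups of Skiba \cite{Ski}, where $\sigma$ is a partition of the set of primes. Ferrara and Trombetti \cite{FT1} extended this notion to locally finite groups. In \cite{FT2} they studied the class $\SJ_\sigma$ of locally finite groups in which the join of two $\sigma$-subnormal subgroups is $\sigma$-subnormal, obtaining an analogue of Williams' theorem and several extension theorems.

\medskip

The aim of this paper is to characterize both $\SJ$ and $\SJ_\sigma$. The classical counterexamples all have the form $V\rtimes\langle H,K\rangle$, where $V,H,K$ are abelian, $\langle H,K\rangle$ has class two, and $H$ and $K$ act nilpotently on $V$ while their join does not. We call such a group a \emph{Zassenhaus--Hall group} if, in addition, it is a direct product of finite groups of prime-power order of the same form (see Section \ref{prelim}). The main results are the following; in (i)--(iii) the group $G$ is arbitrary.

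\begin{itemize}
\item[(i)] $G\in\SJ$ if and only if, for all subnormal subgroups $H,K$ of $G$ and all $a,b\geq1$, the join $J=\langle H,K\rangle$ satisfies $\gamma_c(J)\leq\gamma_a(H)^J\gamma_b(K)^J$ for some $c$ (see Theorem \ref{main}).
\item[(ii)] $G\in\SJ$ if and only if, for all subnormal subgroups $H,K$ of $G$, the finite quotients of $\langle H,K\rangle$ of prime-power order in which $H$ and $K$ become abelian have bounded class (see Theorem \ref{main}).
\item[(iii)] If $G\notin\SJ$, then $G$ has a Zassenhaus--Hall section. Thus all subgroups of $G$ are in $\SJ$ if and only if $G$ has no such section (see Theorem \ref{universal}).
\item[(iv)] A locally finite group is in $\SJ_\sigma$ if and only if it satisfies the condition in (i) after discarding, in each quotient concerned, the primes of finitely many members of $\sigma$ (see Theorem \ref{sigma}).
\end{itemize}

As by-products, $\SJ$ and $\SJ_\sigma$ are closed under finite direct products (Corollaries \ref{direct} and \ref{directsigma}), and a variety is contained in $\SJ$ if and only if its locally finite groups of derived length at most three are (Corollary \ref{variety}).

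\medskip

The sufficiency of the condition in (i) is easy and is essentially contained in Smith's reduction. The difficulty lies in the necessity: inside an arbitrary non-nilpotent join of two nilpotent subnormal subgroups, one has to construct a join that is not subnormal. Here we borrow a strategy from the theory of groups with all subgroups subnormal (see \cite{Cas}). As in Brookes \cite{Bro}, a subgroup is built in stages so as to avoid a growing list of elements. As in M\"ohres \cite{Moe}, the avoidance is achieved by solving polynomial equations. The use of rank bounds goes back to Roseblade \cite{Ros65}. To obtain such equations with no restriction on torsion or exponent, we use the derivations $g\mapsto[w,g]$, familiar from the fact that central elements act trivially on cohomology. The reduction to class two in (iii) is a separate probabilistic argument in finite $p$-groups.

\medskip

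Section \ref{prelim} contains notation and auxiliary lemmas. The class $\SJ$ is characterized in Section \ref{secS}, Zassenhaus--Hall sections are produced in Section \ref{secZH}, and Section \ref{secsigma} deals with $\SJ_\sigma$.

\section{Preliminaries and notation}\label{prelim}

Groups act on the right, modules are written additively, and commutators are left-normed. The symbol $\Dr$ denotes a restricted direct product. A group has \emph{rank} at most $r$ if each of its finitely generated subgroups can be generated by $r$ elements.

\subsection*{Joins and sections}

A section $S/T$ of $G$ is \emph{subnormal} if $S$ is subnormal in $G$. Clearly $\SJ$ is closed under forming subnormal sections. We use the following known results (see \cite{LS,Rob96}).

\begin{itemize}
\item[(P1)] If $N$ is normal and $H$ is subnormal, then $NH$ is subnormal. If both are nilpotent, so is $NH$.
\item[(P2)] (Baer) Finitely many cyclic subnormal subgroups generate a nilpotent subnormal subgroup.
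\item[(P3)] (P.~Hall \cite{Hall}) If $N$ is a nilpotent normal subgroup of $G$ and $G/N'$ is nilpotent, then $G$ is nilpotent.
\item[(P4)] (Kaloujnine) A group of automorphisms stabilizing a finite series of an abelian group is nilpotent.
\item[(P5)] (Roseblade \cite{Ros70}) If $H$ and $K$ are subnormal in $J=\langle H,K\rangle$ and $a,b\geq0$, then $J^{(d)}\subseteq H^{(a)}K^{(b)}$ for some $d$.
\end{itemize}

The first lemma is the easy half of our characterization. Its proof follows Smith \cite{Smi1}.

\begin{lem}\label{easy}
Suppose that every subnormal section of $G$ which is generated by two nilpotent subnormal subgroups is nilpotent. Then $G\in\SJ$.
\end{lem}

\begin{proof}
The hypothesis is inherited by subnormal sections. Let $H$ and $K$ be subnormal in $G$, let $m$ be the defect of $H$, and put $J=\langle H,K\rangle$.

Suppose first that $G$ is soluble, and let $A$ be the last non-trivial term of its derived series. By induction on the derived length, $JA$ is subnormal in $G$. Both $J\cap A$ and $C=C_J(A/(J\cap A))$ are normal in $JA$. Since $[A,{}_mH]\leq J\cap A$, the group $HC/C$ is nilpotent by (P4). So $HAC/C$ is a nilpotent subnormal subgroup of $JA/C$, and so is $KAC/C$. Therefore $JA/C$ is nilpotent, and $J$ is subnormal in $JA$ and hence in $G$.

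In general we use induction on $m$, and we may assume $m\geq2$. Let $H\trianglelefteq L$, where $L$ is subnormal of defect $m-1$. Then $J_0=\langle L,K\rangle$ is subnormal in $G$. By (P5), some term $N$ of the derived series of $J_0$ lies in $LK$. Thus $NK=(NK\cap L)K$, so $H^{NK}=H^K$ and $H^K\trianglelefteq NJ$. It follows that $J=H^KK$ is subnormal in $NJ$. Finally, $NJ$ is subnormal in $J_0$ by the soluble case.
\end{proof}

\subsection*{Unipotent subgroups}

Let a group $Q$ act on an abelian group $A$. The \emph{length} of $X\leq Q$ on $A$ is the least $l$ with $[A,{}_lX]=0$, and $X$ is \emph{unipotent} if such an $l$ exists. The length of $X$ is at most the sum of its lengths on the factors of any finite $X$-invariant series of $A$. Hence, if $X$ normalizes $X_1$, the length of $XX_1$ is at most the product of the lengths of $X$ and $X_1$.

Suppose now that $Q=\langle H,K\rangle$ is nilpotent of class at most $c$. A \emph{pattern} is a sequence $(Y_1,\ldots,Y_c)$ with each $Y_l\in\{H,K\}$. Given a pattern, put $Y=Y_1\times\cdots\times Y_c$, and for $y=(y_1,\ldots,y_c)\in Y$ write
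\[
[y]=[y_1,\ldots,y_c],\qquad \omega(y)=[y]-1\in\operatorname{End}A .
\]
The map $y\mapsto[y]$ is multiplicative in each variable, and its values generate a central subgroup $W$ of $Q$. Let $\Omega^l$ be the set of products of $l$ endomorphisms $\omega(y)$, with $\Omega^0=\{1\}$. These commute with $Q$ and with each other. The length of $W$ on a $Q$-section $M$ of $A$ is the least $l$ with $M\Omega^l=0$. Since $\gamma_c(Q)$ is the product of the subgroups $W$ attached to the $2^c$ patterns, one of these is not unipotent whenever $\gamma_c(Q)$ is not.

The next lemma will be applied twice, each time to a counterexample of minimal class.

\begin{lem}\label{closure}
Let $Q=\langle H,K\rangle$ be nilpotent of class at most $c$ and act on $A$, with $H$ and $K$ unipotent. Assume that
\begin{itemize}
\item[\textup{(M)}] if $X_1,X_2\leq Q$ and $\gamma_c(\langle X_1,X_2\rangle)$ are unipotent, then $\langle X_1,X_2\rangle$ is unipotent.
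\end{itemize}
Then the normal closures in $Q$ of $H'$, of $K'$, and of each element of $H\cup K$ are unipotent.
\end{lem}

\begin{proof}
We have $\gamma_c(HQ')=\gamma_c(H)$, which is unipotent. By (M), any two unipotent subgroups of $HQ'$ generate a unipotent subgroup. The same is true in $KQ'$. Hence, if $X\leq Q'$ is unipotent, so are $X^H$ and $X^K$, and these again lie in $Q'$. Therefore all the subgroups $X_0=X$, $X_{i+1}=(X_i^H)^K$ are unipotent. Now $X^Q$ is generated by the commutators $[x,t_1,\ldots,t_j]$ with $x\in X$, $t_i\in H\cup K$ and $0\leq j<c$, and these lie in $X_c$. So $X^Q$ is unipotent. This applies to $X=H'$ and $X=K'$.

Let $x\in H\cup K$. The subgroup $[x,H]$ lies in $\langle H,H^x\rangle$, which is unipotent because $H^x\leq HQ'$. Similarly $[x,K]$ is unipotent. By the first paragraph, $N=[x,H]^Q[x,K]^Q$ is unipotent. As $x$ is central modulo $N$, its normal closure lies in the unipotent subgroup $\langle x\rangle N$.
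\end{proof}

\begin{lem}\label{rank}
Let $B$ be an abelian group of rank at most $\rho$, and let $\omega_1,\ldots,\omega_{\rho e}$ be commuting endomorphisms of $B$ with $\omega_i^e=0$ for all $i$, where $\rho,e\geq1$. Then $\omega_1\cdots\omega_{\rho e}=0$.
\end{lem}

\begin{proof}
Suppose $b\,\omega_1\cdots\omega_{\rho e}\neq0$. Let $R$ be the unital ring generated by the $\omega_i$, modulo the annihilator of $b$. Its additive group is finitely generated and embeds in $B$. For a suitable prime power $p^k$, the product of the $\omega_i$ is non-zero in the finite local ring $R/p^kR$. In this ring, the ideal $I$ generated by the $\omega_i$ has additive rank at most $\rho$. By Nakayama's lemma it is generated by at most $\rho$ of the $\omega_i$. Hence $I^{\rho e}=0$, a contradiction.
\end{proof}

We also need a standard consequence of Ramsey's theorem.

\begin{lem}\label{ramsey}
Let $B$ be a finite abelian group and $d\geq1$. For each $T\subset\mathbb N$ with $1\leq|T|\leq d$, let $b_T\in B$. Then there is a finite non-empty set $S\subset\mathbb N$ such that $\sum_{T\subseteq S}b_T=0$.
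\end{lem}

\begin{proof}
There is an infinite set on whose subsets $b_T$ depends only on $|T|$. Let $S$ be a subset of it of size $s=|B|\,d!$. Then $|B|$ divides $\binom sk=\frac sk\binom{s-1}{k-1}$ for $1\leq k\leq d$.
\end{proof}

\subsection*{Systems}

A \emph{system} is a sequence $(V_n,H_n,K_n)_{n\geq1}$, where $V_n$ is a finite abelian $p_n$-group for some prime $p_n$ and $H_n,K_n\leq\operatorname{Aut}V_n$, such that
\begin{itemize}
\item the groups $Q_n=\langle H_n,K_n\rangle$ are nilpotent of bounded class;
\item the lengths of $H_n$ and $K_n$ on $V_n$ are bounded, but those of $Q_n$ are not.
\end{itemize}
Each $Q_n$ is then a $p_n$-group. The \emph{class} of the system is the largest class of the $Q_n$; it is at least $2$, since otherwise $H_n$ would normalize $K_n$. The \emph{group of the system} is $\Dr_n(V_n\rtimes Q_n)$. It is not in $\SJ$, because $\Dr_nH_n$ and $\Dr_nK_n$ are subnormal in it while their join is not.

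A \emph{Zassenhaus--Hall group} is the group of a system of class $2$ in which all $H_n$ and $K_n$ are abelian. It is locally finite and has derived length $3$. For an example in the style of \cite{RS}, let $\Lambda_n$ be the exterior algebra over $\mathbb F_{p_n}$ on $\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_n$. Take $V_n=\Lambda_n\oplus\Lambda_n$, and let $H_n$ and $K_n$ be generated by the matrices $1+\xi_ie_{12}$ and $1+\eta_je_{21}$, respectively. The commutator of these two matrices is the scalar $1+\xi_i\eta_j$.

\subsection*{$\sigma$-Subnormality}

Let $\sigma$ be a partition of the set of primes. A subgroup $X$ of a locally finite group $G$ is \emph{$\sigma$-subnormal} if there is a chain $X=X_0\leq\cdots\leq X_n=G$ such that, for each $i$, either $X_{i-1}\trianglelefteq X_i$ or $X_i/(X_{i-1})_{X_i}$ is a $\pi$-group for some $\pi\in\sigma$. This relation is transitive and passes to intermediate subgroups, images and preimages. So $\SJ_\sigma$ is closed under forming quotients and $\sigma$-subnormal subgroups. We use two results of Ferrara and Trombetti \cite[Theorems 4.2 and 5.4]{FT2}.

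\begin{itemize}
\item[(P6)] A locally finite group is in $\SJ_\sigma$ if the join of any two of its subnormal subgroups is $\sigma$-subnormal.
\item[(P7)] A class of locally finite groups which is closed under forming quotients and subnormal subgroups lies in $\SJ_\sigma$ if its soluble members do.
\end{itemize}

\section{The class $\SJ$}\label{secS}

In this section we prove the converse of Lemma \ref{easy}, in a strong form. The first step is to pass to a convenient section. Call a group $G=\langle H,K\rangle$ \emph{critical} if it has an abelian normal subgroup $A$ such that, for the action of $G$ on $A$ by conjugation and for some $c$:
\begin{itemize}
\item[(C1)] $G/A$ is nilpotent of class $c$, the subgroups $H$ and $K$ are unipotent, and $H',K'\leq A$;
\item[(C2)] the normal closure of each element of $H\cup K$ is unipotent;
\item[(C3)] $\gamma_c(G)$ is not unipotent.
\end{itemize}
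When $G/A$ is nilpotent, a subgroup $X$ is unipotent if and only if $XA$ is nilpotent, and this holds if and only if $X$ is nilpotent and subnormal.

\begin{lem}\label{critical}
A non-nilpotent group generated by two nilpotent subnormal subgroups has a critical subnormal section.
\end{lem}

\begin{proof}
Consider the pairs $(G,A)$ in which $G$ is a non-nilpotent subnormal section of the given group, $G$ is generated by two nilpotent subnormal subgroups $H$ and $K$, and $A$ is a nilpotent normal subgroup with $G/A$ nilpotent. Such pairs exist: the given group is soluble by (P5), so we can factor out the first term of its derived series with non-nilpotent quotient. Call a pair minimal if the class $c$ of $G/A$ is least possible. By (P3) there is a minimal pair with $A$ abelian.

For any such pair, $Q=G/A$ satisfies (M). Indeed, let $X_1,X_2\geq A$ be unipotent, put $L=\langle X_1,X_2\rangle$, and suppose that $\gamma_c(L)$ is unipotent. Then $L$ is subnormal, $\gamma_c(L)A$ is nilpotent, and $L/\gamma_c(L)A$ has class less than $c$. By minimality $L$ is nilpotent, hence unipotent.

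By Lemma \ref{closure}, the normal subgroup $N=A(H')^G(K')^G$ is nilpotent. By (P3), $(G/N',N/N')$ is again a minimal pair, so we may assume (C1). Now (C2) follows from Lemma \ref{closure}, and (C3) follows from (M) applied to $H$ and $K$.
\end{proof}

Until the end of the proof of Theorem \ref{structure}, we fix a critical group $G$, with $A,H,K,c$ as above. We also fix a pattern for which $W$ is not unipotent, and we use the notation $Y$, $[y]$, $\omega(y)$, $\Omega^l$ of Section \ref{prelim}, with the entries of $y$ taken in $G$. Let $m$ bound the lengths of $H$ and $K$.

\begin{lem}\label{uniform}
For each $r$ there is $D(r)$ such that any $r$ elements of $H\cup K$ generate a subgroup of length at most $D(r)$ on $A$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of $r$-tuples giving unbounded lengths, and we may assume that each of the $r$ positions is always filled from the same subgroup $H$ or $K$. This gives $r$ elements of $H^{\mathbb N}\cup K^{\mathbb N}$ in the Cartesian power $G^{\mathbb N}$, which generate a subgroup $F$ that is not unipotent on $A^{\mathbb N}$. But $H^{\mathbb N}$ and $K^{\mathbb N}$ are nilpotent and subnormal in $G^{\mathbb N}$. So $FA^{\mathbb N}$ is nilpotent by (P2) and (P1), a contradiction.
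\end{proof}

\medskip

In particular $\omega(y)^e=0$ for all $y\in Y$, where $e=D(c)$. We distinguish two cases.

\medskip
\noindent\emph{Case I: for every $l$ there is $\nu\in\Omega^l$ such that $A\nu$ has infinite exponent.} We put $n_0=0$. We call a $G$-section $M$ of $A$ \emph{deep} if for every $l$ there is $\nu\in\Omega^l$ such that $M\nu$ has infinite exponent.

\medskip
\noindent\emph{Case II: there is $n_0$ such that $A\nu$ has finite exponent for all $\nu\in\Omega^{n_0}$.} We call $M$ \emph{deep} if $M\Omega^l\neq0$ for every $l$.

\medskip
In both cases $A$ is deep, and every finite $G$-invariant series of a deep section has a deep factor. Consequently, every unipotent normal subgroup of $G$ centralizes some deep section.

An \emph{$n$-array} is an element $x=(x^1,\ldots,x^n)$ of the group $Y^n$. It has $nc$ entries, all in $H\cup K$. We put $\omega(x)=\omega(x^1)\cdots\omega(x^n)$. Given $n$-arrays $y_1,y_2,\ldots$ and a finite set $S\subset\mathbb N$, let $y_S=\prod_{j\in S}y_j$, the factors being taken in increasing order.

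\begin{lem}\label{select}
Let $N$ be a unipotent normal subgroup of $G$, and let $n,L\geq1$. There is a sequence $y_1,y_2,\ldots$ of $n$-arrays, constant in Case I, with the following property. For every finite non-empty $S$, there is a $G$-section $M$ of $A$ centralized by $N$ such that $M\omega(y_S)\Omega^L\neq0$.
\end{lem}

\begin{proof}
In Case I, let $M$ be a deep section centralized by $N$. Choose an $n$-array $y$ and $\nu\in\Omega^L$ such that $M\omega(y)\nu$ has infinite exponent, and let all $y_j=y$. If $t=|S|$, then $y_S=y^t$. On passing from $y$ to $y^t$, each of the $n$ commutators is raised to the power $t^c$ modulo $A$. Hence $\omega(y_S)=\omega(y)(t^{cn}+\eta)$, where $\eta$ is a nilpotent endomorphism commuting with $G$. If $M\omega(y_S)\nu$ were zero, then $t^{cn}$ would act nilpotently on $M\omega(y)\nu$, which is impossible.

In Case II, we choose the $y_j$ recursively. By (C2), there is a deep section $M_j$ centralized by $N$ and by all entries of $y_1,\ldots,y_{j-1}$. Choose $y_j$ with $M_j\omega(y_j)\Omega^L\neq0$. If $j=\max S$, then the entries of $y_S$ act on $M_j$ as those of $y_j$ do, so we can take $M=M_j$.
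\end{proof}

\medskip

For $y\in Y$ and $\nu\in\Omega^{n_0}$, put $w=[y]$ and define
\begin{equation}\label{der}
\delta\colon G\to A,\qquad \delta(g)=[w,g]\,\nu .
\end{equation}
This makes sense because $w$ is central modulo $A$. We have $\delta(gh)=\delta(g)h+\delta(h)$. The restriction of $\delta$ to $A$ is the endomorphism $(1-w)\nu$, which commutes with $G$.

We now come to the main construction. It produces an $n$-array $x_n$ for each $n\geq1$. The entries of these arrays will be called \emph{letters}, entries in different positions being regarded as different letters. A \emph{monomial} is a product $\pi=(t_1-1)\cdots(t_k-1)$ of \emph{degree} $k\geq0$, where the $t_i$ are letters.

\begin{lem}\label{construction}
For $n\geq1$ there are $n$-arrays $x_n$, elements $a_n\in A$, maps $\delta_n$ of the form \eqref{der}, primes $p_n$, and homomorphisms $\lambda_n\colon A\to\mathbb Z(p_n^\infty)$ with the following properties, where $\mu_n(a)=\lambda_n(\delta_n(a))$ for $a\in A$:
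\begin{itemize}
\item[\textup{(a)}] $\lambda_i(\delta_i(t)\pi)=0$ for all $i$, all letters $t$ and all monomials $\pi$;
\item[\textup{(b)}] $\mu_i(a_j\pi)=0$ unless $j=i$ and all letters of the monomial $\pi$ belong to $x_i$;
\item[\textup{(c)}] $\mu_i(a_i\,\omega(x_i))\neq0$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that the data with indices less than $n$ have been chosen and satisfy (a)--(c) for the letters of $x_1,\ldots,x_{n-1}$. We call these letters old, and those of $x_n$ new. Together they will number $r=c(1+\cdots+n)$. Put
\[
D=D(r),\qquad q=(r+1)^D,\qquad \rho=(r+2n)q,\qquad L=\rho e+n_0+1 .
\]
Whatever $x_n$ turns out to be, the monomials of degree at least $D$ in these $r$ letters annihilate $A$, and there are at most $q$ other monomials.

\medskip
\noindent\emph{Choice of $x_n$.} Let $N$ be the normal closure of the old letters, which is unipotent by (C2). Let $y_1,y_2,\ldots$ be given by Lemma \ref{select}. We look for $S$ such that, with $x_n=y_S$, all the expressions
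\begin{equation}\label{conditions}
\lambda_i(\delta_i(t)\pi),\qquad \lambda_i(\delta_i(a_j)\pi)\qquad(i,j<n,\ \deg\pi<D)
\end{equation}
which involve at least one new letter are zero. There are finitely many of them. A new letter has the form $t=\prod_{k\in S}t_k$, where $t_k$ is the corresponding entry of $y_k$, and all $t_k$ lie in the same subgroup $H$ or $K$. We have
\[
t-1=\sum_{\emptyset\neq T\subseteq S}\ \prod_{k\in T}(t_k-1),\qquad
\delta_i(t)=\sum_{\emptyset\neq T\subseteq S}\delta_i(t_{\min T})\prod_{k\in T,\ k>\min T}(t_k-1),
\]
and the terms with $|T|>m$ vanish. So each of our expressions can be written as $\sum b_T$, where $T$ runs over the subsets of $S$ with $1\leq|T|\leq mD$, and $b_T$ does not depend on $S$.

For each expression, the $b_T$ lie in a fixed finite subgroup of $\mathbb Z(p_i^\infty)$. In Case I this is because the sequence $(y_k)$ is constant, so that the $b_T$ lie in the image under $\lambda_i$ of a finitely generated subgroup of $A$. In Case II it is because $\delta_i$ takes its values in a submodule of finite exponent. Lemma \ref{ramsey}, applied to the direct sum of these finite groups, gives a suitable $S$. Put $x_n=y_S$. Now (a) and (b) hold for $i,j<n$ and all $r$ letters.

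\medskip
\noindent\emph{Choice of $\delta_n$.} By Lemma \ref{select} there is a $G$-section $M=M_1/M_0$ of $A$, centralized by $N$, with $M\omega(x_n)\Omega^L\neq0$. Choose $w=[y]$ and $\nu\in\Omega^{n_0}$ such that $\theta=\omega(x_n)(1-w)\nu$ satisfies $M\theta\,\Omega^{\rho e}\neq0$. By Lemma \ref{rank}, the group $M\theta$ does not have rank at most $\rho$. Define $\delta_n$ by \eqref{der}.

\medskip
\noindent\emph{Choice of $a_n$ and $\lambda_n$.} Let $C$ be the subgroup of $A$ generated by all $\delta_n(t)\pi$ and all $\delta_n(a_j)\pi$ with $j<n$. It has rank at most $(r+n)q$. Let $A^*$ consist of the elements $a\in A$ such that $\mu_i(a\pi)=0$ for all $i<n$ and all $\pi$. Then $A/A^*$ embeds in $(\mathbb Q/\mathbb Z)^{nq}$, and so has rank at most $nq$. If $(M_1\cap A^*)\theta$ were contained in $C+M_0$, then $M\theta$ would have rank at most $\rho$. Hence there is
\[
a_n\in M_1\cap A^*\quad\text{with}\quad a_n\theta\notin C+M_0 .
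\]
Choose a prime $p_n$ and a homomorphism $\lambda_n\colon A\to\mathbb Z(p_n^\infty)$ which vanishes on $C+M_0$ but not on $a_n\theta$.

Since $\mu_n(a_n\omega(x_n))=\lambda_n(a_n\theta)$, property (c) holds for $i=n$. As $\lambda_n(C)=0$, we have (a) for $i=n$, and (b) for $j<i=n$. As $a_n\in A^*$, we have (b) for $i<j=n$. Finally, if $\pi$ contains an old letter, then $a_n\pi\in M_0$, and so $\mu_n(a_n\pi)=0$. This is (b) for $i=j=n$.
\end{proof}

\begin{theo}\label{structure}
Let $G$ be a critical group. There are subgroups $H^*\leq H$ and $K^*\leq K$ whose join $E$ has the following properties.
\begin{itemize}
\item[\textup{(1)}] $E$ is not subnormal in $EA$.
\item[\textup{(2)}] There are an $E$-invariant subgroup $B\leq A$ and a homomorphism of $EB$ onto the group of a system $(V_n,H_n,K_n)$, with all $H_n,K_n$ abelian, which maps $B$, $H^*$ and $K^*$ onto $\Dr_nV_n$, $\Dr_nH_n$ and $\Dr_nK_n$, respectively.
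\end{itemize}
\end{theo}

\begin{proof}
Take the data of Lemma \ref{construction}. Let $H^*$ be generated by the letters in the positions where the pattern has $H$, and $K^*$ by the other letters. Each letter is unipotent, so the image of $\mathbb ZE$ in $\operatorname{End}A$ is spanned by the monomials. The identity $\delta_i(gh)=\delta_i(g)h+\delta_i(h)$ shows that $\delta_i(E)$ lies in the span of the elements $\delta_i(t)\pi$. Hence (a) gives
\[
\mu_i(E\cap A)=0\quad\text{for all }i .
\]
By (c), the element $a_n\omega(x_n)$ of $[A,{}_nE]$ is not in $E$. This holds for every $n$, and (1) follows.

Let $B=(E\cap A)+\sum_ja_j\mathbb ZE$, and put
\[
B_n=\{b\in B:\mu_n(b\pi)=0\text{ for all monomials }\pi\},\qquad V_n=B/B_n .
\]
Then $B_n$ is $E$-invariant and contains $E\cap A$. By (b), it contains $a_j$ for all $j\neq n$, and the letters outside $x_n$ act trivially on $V_n$. So $V_n$ is generated by the images of the $a_n\pi$, where $\pi$ runs over the finitely many monomials in the letters of $x_n$ that do not annihilate $A$. The corresponding maps $b\mapsto\mu_n(b\pi)$ embed $V_n$ in a finite power of $\mathbb Z(p_n^\infty)$. Thus $V_n$ is a finite $p_n$-group.

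Let $H_n,K_n,Q_n$ be the groups induced on $V_n$ by $H^*,K^*,E$. By (C1), $H_n$ and $K_n$ are abelian of length at most $m$, and $Q_n$ has class at most $c$. By (c), $Q_n$ has length greater than $n$. So we have a system. Since $a_n$ and the letters of $x_n$ contribute only to the $n$-th coordinate, $B$ maps onto $\Dr_nV_n$, while $H^*$ and $K^*$ map onto $\Dr_nH_n$ and $\Dr_nK_n$. The maps defined on $B$ and on $E$ are both trivial on $E\cap B=E\cap A$, so they combine to give the required homomorphism.
\end{proof}

\medskip

We can now characterize the class $\SJ$.

\begin{theo}\label{main}
The following conditions on a group $G$ are equivalent.
\begin{itemize}
\item[\textup{(1)}] $G\in\SJ$.
\item[\textup{(2)}] In every subnormal section of $G$, the join of two abelian subnormal subgroups is subnormal.
\item[\textup{(3)}] In every subnormal section of $G$, the join of two nilpotent subnormal subgroups is nilpotent.
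\item[\textup{(4)}] For all subnormal subgroups $H,K$ of $G$, every quotient of $\langle H,K\rangle$ in which $H$ and $K$ have nilpotent images is nilpotent.
\item[\textup{(5)}] For all subnormal subgroups $H,K$ of $G$, the finite quotients of $\langle H,K\rangle$ of prime-power order in which $H$ and $K$ have abelian images are of bounded nilpotency class.
\end{itemize}
\end{theo}

\begin{proof}
Let $(*)$ denote the hypothesis of Lemma \ref{easy}. By that lemma, $(*)$ implies (1), and (1) implies (2). Moreover $(*)$ and (1) together imply (3) and (4), since the joins in question are then subnormal. Clearly (3) implies $(*)$. Also (4) implies (5), by considering $J/(H')^J(K')^J$, where $J=\langle H,K\rangle$.

It remains to show that (2) and (5) both fail if $(*)$ fails. Both conditions are inherited by subnormal sections, so by Lemma \ref{critical} we may assume that $G$ is critical. We use the notation of Theorem \ref{structure}.

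The section $EA/(E\cap A)$ is subnormal. In it, the images of $H^*$ and $K^*$ are abelian and subnormal by (C1), but their join is not subnormal. So (2) fails.

Let $V=\Dr_nV_n$, and let $V^{(i)}=\Dr_nV_n^{(i)}$ be the $E$-submodule generated by $[V,{}_iH^*]$. Since $V^{(m)}=0$, there is $i$ such that $E$ is not unipotent on $V^{(i)}/V^{(i+1)}$. Let $B^*$ be the preimage of $[V,{}_iH^*]$ in $B$. The subgroups $H^*B^*$ and $K^*$ are subnormal in $G$. Their join maps onto each of the finite $p_n$-groups $(V_n^{(i)}/V_n^{(i+1)})\rtimes Q_n$. These groups have unbounded class, and the images of $H^*B^*$ and $K^*$ in them are abelian. So (5) fails.
\end{proof}

\medskip

Condition (4) is a restatement of the condition on lower central series given in the Introduction.

\begin{cor}\label{direct}
If $G_1$ and $G_2$ are in $\SJ$, then so is $G_1\times G_2$.
\end{cor}

\begin{proof}
Let $H$ and $K$ be subnormal in $G_1\times G_2$, with defects at most $m$, and put $J=\langle H,K\rangle$. Let $H_i,K_i,J_i$ be the projections on $G_i$. Then $J_i$ is subnormal in $G_i$, and $N_i=J\cap G_i$ is normal in $J_i$. Moreover
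\[
\gamma_{m+1}(H_i)\leq[G_i,{}_mH]\leq H\cap G_i\leq N_i,
\]
and similarly for $K_i$. By Theorem \ref{main}, each $J_i/N_i$ is nilpotent. As $J\geq N_1\times N_2$, it follows that $J$ is subnormal in $J_1\times J_2$, and hence in $G_1\times G_2$.
\end{proof}

\section{Zassenhaus--Hall groups}\label{secZH}

By the previous section, every group outside $\SJ$ involves the group of a system. We now show that the class of the system can be lowered to two. This rests on two lemmas about finite groups, which have the following setting.

Let $Q=\langle H,K\rangle$ be a finite $p$-group of class at most $c$, where $c\geq3$, acting on a finite abelian $p$-group $V$. Assume that $H$ and $K$ are abelian, and that $H$, $K$ and the normal closure of each element of $H\cup K$ have length at most $m$. Fix a pattern with $Y_c=K$, and write $\ell(M)$ for the length of $W$ on a $Q$-section $M$ of $V$. We make two remarks.

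\begin{itemize}
\item[(R1)] Given $r$ elements of $H\cup K$, there is a $Q$-section $M^*$ of $M$ centralized by them with $\ell(M^*)\geq\ell(M)/m^r$. Indeed, their normal closure has length at most $m^r$.
\item[(R2)] If $M$ has rank at most $\rho$, then $\ell(M)\leq\rho m$. This follows from Lemma \ref{rank}, since $\omega(y)^m=0$ for all $y$.
\end{itemize}

\begin{lem}\label{random}
Let $D,L\geq1$ and $\varepsilon>0$. There is $L'$, depending only on $c,m,D,L,\varepsilon$, with the following property. If $\ell(M)\geq L'$ and $z^1,\ldots,z^D$ are independent uniformly random elements of $Y$, then $\ell(M\omega(z^1)\cdots\omega(z^D))\geq L$ with probability at least $1-\varepsilon$.
\end{lem}

\begin{proof}
Since $M\omega(z^1)$ is again a $Q$-section, induction reduces the statement to the case $D=1$. Choose $R$ with $(1-2^{-c})^R\leq\varepsilon$, and put $L'=(L+1)m^{cR}$. By (R1), we can choose recursively $Q$-sections $M_1,\ldots,M_R$ of $M$ and elements $y_1,\ldots,y_R$ of $Y$ such that $M_j$ is centralized by the entries of $y_1,\ldots,y_{j-1}$ and $\ell(M_j\omega(y_j))\geq L$. The set
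\[
W_j=\{w\in W:\ell(M_j(w-1))<L\}
\]
is a subgroup of $W$ containing $C_W(M_j)$, and $[y_j]\notin W_j$.

Let $z\in Y$ and $\epsilon_1,\ldots,\epsilon_R\in\{0,1\}^c$ be independent and uniformly random. Put $z'=z\,y_1^{\epsilon_1}\cdots y_R^{\epsilon_R}$, powers being taken entry by entry. Then $z'$ is uniformly distributed. The coset $[z']W_j$ does not depend on $\epsilon_1,\ldots,\epsilon_{j-1}$. If $z$ and $\epsilon_{j+1},\ldots,\epsilon_R$ are fixed, then by multilinearity the alternating product of these cosets over the $2^c$ values of $\epsilon_j$ is $[y_j]W_j$. So $[z']\notin W_j$ for at least one value of $\epsilon_j$. It follows that $[z']$ lies in all the $W_j$ with probability at most $(1-2^{-c})^R$. Finally, if $[z']\notin W_j$ for some $j$, then $\ell(M\omega(z'))\geq L$, because $M_j\omega(z')$ is a section of $M\omega(z')$.
\end{proof}

\begin{lem}\label{classtwo}
Let $d\geq1$, and suppose that $\ell(V)$ is sufficiently large in terms of $c,m,d$. Then there are subgroups $U$ and $K_1$ of $Q$ such that $\langle U,K_1\rangle$ has class at most $2$, and a $\langle U,K_1\rangle$-section of $V$ on which $U$ and $K_1$ have length at most $m$ while $[U,K_1]$ has length greater than $d$.
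\end{lem}

\begin{proof}
Put $D=m+d+1$, and choose $s$ so large that
\begin{equation}\label{count}
s^D>m^D(Ds+1)^m(D^2s+1)^d .
\end{equation}
For $1\leq i\leq D$, choose elements $x_{il}\in Y_l$ $(1\leq l<c)$ and $k_{ij}\in K$ $(1\leq j\leq s)$, all independently and uniformly at random. Put $u_i=[x_{i1},\ldots,x_{i,c-1}]$. For $\bj=(j_1,\ldots,j_D)\in\{1,\ldots,s\}^D$, put
\[
\Theta_\bj=\prod_{i=1}^D\bigl([u_i,k_{ij_i}]-1\bigr).
\]
By (R1), there is a $Q$-section $M_\bj$ of $V$ which is centralized by all $k_{ij}$ with $j\neq j_i$ and satisfies $\ell(M_\bj)\geq\ell(V)/m^{Ds}$. We choose it as a function of these $k_{ij}$ alone. Then $M_\bj\Theta_\bl=0$ for $\bl\neq\bj$. Moreover, the $D$ tuples $(x_{i1},\ldots,x_{i,c-1},k_{ij_i})$ are independent of each other and of $M_\bj$. By Lemma \ref{random} and (R2), if $\ell(V)$ is large enough, we can fix our choices so that $M_\bj\Theta_\bj$ has rank greater than $2s^D$ for every $\bj$.

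We claim that, for some $v\in V$, the elements $v\Theta_\bj$ generate a subgroup of rank $s^D$. Choose $v$ uniformly at random. Fix $\bj$, write $M_\bj=M_1/M_0$, and condition on the coset $v+M_1$. This determines the image $C$ in $V/M_0$ of the subgroup generated by the $v\Theta_\bl$ with $\bl\neq\bj$. The image of $v\Theta_\bj$ is uniformly distributed over a coset of $Z=M_\bj\Theta_\bj$. As $C$ has rank less than $s^D$, we have $|Z:Z\cap C|>2^{s^D}$. So $v\Theta_\bj$ lies in the subgroup generated by the other $v\Theta_\bl$ with probability less than $2^{-s^D}$. Since $s^D2^{-s^D}<1$, there is $v$ for which this happens for no $\bj$. An irredundant generating set of a finite abelian $p$-group has as many elements as the rank, and the claim follows.

Let $U$ be generated by the $u_i$ and $K_1$ by the $k_{ij}$, and put $W_1=[U,K_1]$. Since $c\geq3$, the subgroup $U\leq\gamma_{c-1}(Q)$ is abelian. The subgroup $W_1$ is central in $Q$ and is generated by $D^2s$ commutators. So $\langle U,K_1\rangle=K_1W_1U$ has class at most $2$. Let $B$ be the $\langle U,K_1\rangle$-submodule generated by $v$. By the claim, $B$ has rank at least $s^D$.

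Suppose that $W_1$ has length at most $d$ on $B/[B,U]$. This quotient is spanned by the images of the elements $vkw$ with $k\in K_1$ and $w\in W_1$. Expanding $k$ and $w$ in terms of the generators of $K_1$ and $W_1$, we see that it can be generated by $(Ds+1)^m(D^2s+1)^d$ elements. As $U$ is unipotent, preimages of these elements generate $B$ as a $U$-module. Since $(u_i-1)^m=0$ for all $i$, the rank of $B$ is at most the right-hand side of \eqref{count}, a contradiction. Therefore $W_1$ has length greater than $d$ on $B/[B,U]$.

Finally, let $B_0=\sum_{k\in K_1}[B,{}_mU^k]$. This is a $\langle U,K_1\rangle$-submodule of $B$. For $u\in U$ and $k\in K_1$, the element $u^k$ acts on $B/[B,U]$ as $[u,k]$, which lies in the normal closure of $k$. That normal closure has length at most $m$, so $B_0\leq[B,U]$. The section $B/B_0$ has the required properties.
\end{proof}

\begin{theo}\label{universal}
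Every group which is not in $\SJ$ has a Zassenhaus--Hall section. Consequently, all subgroups of a group $G$ are in $\SJ$ if and only if no section of $G$ is a Zassenhaus--Hall group.
\end{theo}

\begin{proof}
The second assertion follows from the first, since $\SJ$ is closed under forming quotients and contains no Zassenhaus--Hall group.

Let $G\notin\SJ$. By Lemmas \ref{easy} and \ref{critical} and Theorem \ref{structure}, some section of $G$ is the group of a system. Among all such systems, choose $(V_n,H_n,K_n)$ with least class $c$. Suppose that a new system is obtained by choosing, for infinitely many $n$, two subgroups of $Q_n$ and a section of $V_n$ invariant under them. Then its group is again a section of $G$, so its class is at least $c$.

Let $H=\prod_nH_n$ and $K=\prod_nK_n$ be the Cartesian products, and let $Q=\langle H,K\rangle$ act on $\Dr_nV_n$. A subgroup of $Q$ is unipotent if and only if its projections have bounded lengths on the $V_n$. We check condition (M). Let $X_1$, $X_2$ and $Z=\gamma_c(\langle X_1,X_2\rangle)$ be unipotent. The subgroups $[V_n,{}_iZ]$ form series of bounded length, and $\langle X_1,X_2\rangle$ induces groups of class less than $c$ on their factors. If $\langle X_1,X_2\rangle$ were not unipotent, suitable factors would form a system of class less than $c$. So (M) holds.

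By Lemma \ref{closure}, the normal subgroups $(H_n')^{Q_n}(K_n')^{Q_n}$ have bounded lengths. Replacing each $V_n$ by a suitable factor centralized by this subgroup, we may assume that all $H_n$ and $K_n$ are abelian. The class is still $c$, and (M) still holds. If $c=2$, we are done.

Suppose $c\geq3$. There is a common bound $m$ for the lengths of $H_n$, of $K_n$, and of the normal closures in $Q_n$ of the elements of $H_n\cup K_n$. For otherwise, choosing an element of $H_n$ (or of $K_n$) for each $n$, we would get an element of $H$ (or of $K$) contradicting Lemma \ref{closure}. By (M), $\gamma_c(Q)$ is not unipotent. So for some pattern the lengths $\ell(V_n)$ are unbounded, and by symmetry we may assume $Y_c=K$. Lemma \ref{classtwo} now produces a system of class $2$, contrary to the choice of $c$.
\end{proof}

\begin{cor}\label{variety}
Let $\mathfrak X$ be a class of groups closed under forming subgroups and quotients, for instance a variety. Then $\mathfrak X\leq\SJ$ if and only if every locally finite soluble $\mathfrak X$-group of derived length at most $3$ is in $\SJ$.
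\end{cor}

The number $3$ cannot be lowered, because all metabelian groups are in $\SJ$ \cite{Rob65}. The section given by Theorem \ref{universal} need not be subnormal, so the theorem leaves the following question open.

\begin{quest}
Is there an integer $d$ such that a group is in $\SJ$ whenever all its soluble subnormal sections of derived length at most $d$ are in $\SJ$?
\end{quest}

\section{The class $\SJ_\sigma$}\label{secsigma}

In this section $\sigma$ is a partition of the set of primes, and all groups are locally finite. A group $T$ generated by nilpotent subnormal subgroups is locally nilpotent by (P2), so it is the direct product of its primary components. We say that a locally nilpotent group $T$ is \emph{nilpotent up to $\sigma$} if $O_{\pi'}(T)$ is nilpotent for some union $\pi$ of finitely many members of $\sigma$.

\begin{lem}\label{twofacts}
\textup{(1)} If $T$ is nilpotent up to $\sigma$, then all its subgroups are $\sigma$-subnormal.

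\textup{(2)} Let $F=\Dr_nF_n$, where $F_n$ is a finite $p_n$-group and the primes $p_n$ lie in pairwise distinct members of $\sigma$. Then every $\sigma$-subnormal subgroup of $F$ is subnormal.
\end{lem}

\begin{proof}
(1) A subgroup $X$ is subnormal in $XO_{\pi'}(T)$. From there we reach $T$ by adjoining the components $O_\tau(T)$, one at a time, for the finitely many $\tau\in\sigma$ contained in $\pi$.

(2) A chain as in the definition of $\sigma$-subnormality involves only finitely many members of $\sigma$. So it induces a subnormal series, of bounded length, in all but finitely many $F_n$. The remaining factors have a nilpotent product.
\end{proof}

\begin{theo}\label{sigma}
Let $G$ be a locally finite group.
\begin{itemize}
\item[\textup{(1)}] $G\in\SJ_\sigma$ if and only if, for all subnormal subgroups $H,K$ of $G$, every quotient of $\langle H,K\rangle$ in which $H$ and $K$ have nilpotent images is nilpotent up to $\sigma$.
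\item[\textup{(2)}] All subgroups of $G$ are in $\SJ_\sigma$ if and only if $G$ has no Zassenhaus--Hall section whose primes $p_n$ lie in pairwise distinct members of $\sigma$.
\end{itemize}
\end{theo}

\begin{proof}
(1) Suppose that $G$ satisfies the condition. This is inherited by quotients and subnormal subgroups, so by (P7) we may assume that $G$ is soluble. By (P6), it is enough to consider the join $J$ of two subnormal subgroups $H$ and $K$. Define $A$ and $C$ as in the proof of Lemma \ref{easy}. By induction on the derived length, $JA$ is $\sigma$-subnormal in $G$. The subnormal subgroups $HA$ and $KA$ have nilpotent images in $JA/C$, so this group is nilpotent up to $\sigma$. By Lemma \ref{twofacts}, $J$ is $\sigma$-subnormal in $JA$, and hence in $G$.

Conversely, suppose that the condition fails for $H$, $K$ and a quotient $T$ of $\langle H,K\rangle$. Then there are primes $p_n$, lying in pairwise distinct members of $\sigma$, such that the $p_n$-component of $T$ is not nilpotent of class at most $n$. Choose finite $p_n$-subgroups $H_n$ and $K_n$ of the images of $H$ and $K$ such that $F_n=\langle H_n,K_n\rangle$ has class greater than $n$. The group $F=\Dr_nF_n$ is not nilpotent, and it is the join of the nilpotent subnormal subgroups $\Dr_nH_n$ and $\Dr_nK_n$ of $T$. By Theorem \ref{main} we have $F\notin\SJ$, and so $F\notin\SJ_\sigma$ by Lemma \ref{twofacts}. But if $G$ were in $\SJ_\sigma$, then $\langle H,K\rangle$, $T$ and $F$ would in turn be in $\SJ_\sigma$.

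(2) By Lemma \ref{twofacts}, a Zassenhaus--Hall group of the stated kind is not in $\SJ_\sigma$. Conversely, if some subgroup of $G$ is not in $\SJ_\sigma$, then the proof of (1) gives a section $F\notin\SJ$ as above. By Theorem \ref{universal}, $F$ has a Zassenhaus--Hall section. The primary components of $F$ are finite, so each prime occurs in only finitely many non-trivial factors of this section. Merging the factors with the same prime gives the result.
\end{proof}

\begin{cor}\label{directsigma}
If $G_1$ and $G_2$ are in $\SJ_\sigma$, then so is $G_1\times G_2$.
\end{cor}

\begin{proof}
By (P6), it is enough to consider the join $J$ of two subnormal subgroups. We keep the notation of the proof of Corollary \ref{direct}. The subgroup $J_1\times J_2$ is $\sigma$-subnormal in $G_1\times G_2$. By Theorem \ref{sigma}, the group $(J_1/N_1)\times(J_2/N_2)$ is nilpotent up to $\sigma$. So $J$ is $\sigma$-subnormal in $J_1\times J_2$ by Lemma \ref{twofacts}.
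\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro} C.J.B. Brookes, Groups with every subgroup subnormal, \emph{Bull. London Math. Soc.} 15 (1983), 235--238.

\bibitem{Cas} C. Casolo, Groups with all subgroups subnormal, \emph{Note Mat.} 28 (2008), suppl. 2, 1--153.

\bibitem{FT1} M. Ferrara and M. Trombetti, $\sigma$-Subnormality in locally finite groups, \emph{J. Algebra} 614 (2023), 867--897.

\bibitem{FT2} M. Ferrara and M. Trombetti, Joins of $\sigma$-subnormal subgroups, arXiv preprint (October 2023).

\bibitem{Hall} P. Hall, Some sufficient conditions for a group to be nilpotent, \emph{Illinois J. Math.} 2 (1958), 787--801.

\bibitem{LSS} J.C. Lennox, D. Segal and S.E. Stonehewer, The lower central series of a join of subnormal subgroups, \emph{Math. Z.} 154 (1977), 85--89.

\bibitem{LS} J.C. Lennox and S.E. Stonehewer, \emph{Subnormal Subgroups of Groups}, Clarendon Press, Oxford (1987).

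\bibitem{Moe} W. M\"ohres, Aufl\"osbare Gruppen mit endlichem Exponenten, deren Untergruppen alle subnormal sind I, II, \emph{Rend. Sem. Mat. Univ. Padova} 81 (1989), 255--268 and 269--287.

\bibitem{Rob65} D.J.S. Robinson, Joins of subnormal subgroups, \emph{Illinois J. Math.} 9 (1965), 144--168.

\bibitem{Rob96} D.J.S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York (1996).

\bibitem{Ros65} J.E. Roseblade, On groups in which every subgroup is subnormal, \emph{J. Algebra} 2 (1965), 402--412.

\bibitem{Ros70} J.E. Roseblade, The derived series of a join of subnormal subgroups, \emph{Math. Z.} 117 (1970), 57--69.

\bibitem{RS} J.E. Roseblade and S.E. Stonehewer, Subjunctive and locally coalescent classes of groups, \emph{J. Algebra} 8 (1968), 423--435.

\bibitem{Ski} A.N. Skiba, On $\sigma$-subnormal and $\sigma$-permutable subgroups of finite groups, \emph{J. Algebra} 436 (2015), 1--16.

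\bibitem{Smi1} H. Smith, Groups with the subnormal join property, \emph{Canad. J. Math.} 37 (1985), 1--16.

\bibitem{Smi2} H. Smith, The lower central series in some groups with the subnormal join property, \emph{Proc. Amer. Math. Soc.} 94 (1985), 585--588.

\bibitem{Wie} H. Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, \emph{Math. Z.} 45 (1939), 209--244.

\bibitem{Wil} J.P. Williams, Conditions for subnormality of a join of subnormal subgroups, \emph{Math. Proc. Cambridge Philos. Soc.} 92 (1982), 401--417.

\end{thebibliography}

\end{document}
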